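\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[3]

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P_1}
\newcommand{\dl}{d_{l^1}}
\newcommand{\Wl}{W_{1,d_{l^1}}}
\newcommand{\Wb}{W_{1,\bar d_N}}
\newcommand{\cv}{\circledast}
\newcommand{\eps}{\varepsilon}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\tg}{\mathrm{tag}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
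\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Contraction and tamed Euler approximation without weak interaction]
{Wasserstein Contraction and Tamed Euler Approximation for Particle Systems and McKean--Vlasov Equations without Weak Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60K35, 65C30; Secondary 60H35, 60J60}
\keywords{McKean--Vlasov equations, interacting particle systems, Wasserstein contraction, invariant measures, tamed Euler schemes, phase transition}

\begin{abstract}
We study mean-field particle systems with additive noise, one-sided Lipschitz drift, and a Lipschitz interaction of arbitrary strength. No gradient structure is assumed. We prove that the Lipschitz constant of the $N$-particle semigroup in the $l^1$-Wasserstein distance converges, as $N\to\infty$, to a constant determined by the McKean--Vlasov equation. For superlinear confining drift it follows that the particle system contracts uniformly in $N$ if and only if the McKean--Vlasov equation is exponentially ergodic. The optimal rate for large $N$ is the smaller of two spectral gaps at equilibrium. Consequently, the error bounds for the tamed Euler scheme that are uniform in time and in $N$, previously obtained for weak interaction, hold under this necessary and sufficient condition. For the interacting double-well model they hold up to the critical point.
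\end{abstract}

\maketitle

\section{Introduction}

Invariant measures of mean-field models are usually computed by running a large particle system for a long time. The accuracy of this procedure depends on how fast the system forgets its initial state, and on whether this speed deteriorates with the number of particles. We consider this question for the McKean--Vlasov SDE
\begin{equation}\label{MV}
\begin{cases}
d\bar X_t=\sqrt2\,dB_t+b(\bar X_t)\,dt+G\cv\mu_t(\bar X_t)\,dt,\\
\bar X_0\sim\mu_0,
\end{cases}
\end{equation}
in $\rr^d$, where $B$ is a Brownian motion, $\mu_t=\LL(\bar X_t)$ and $G\cv\mu(x)=\int G(x,y)\mu(dy)$. The laws $\mu_t$ form a weak solution of
\[
\partial_t\mu_t=\Delta\mu_t-\nabla\cdot\big[\mu_t\,(b+G\cv\mu_t)\big].
\]

The associated particle system $X_t=(X_t^1,\dots,X_t^N)$ is driven by independent Brownian motions:
\begin{equation}\label{IPS}
dX_t^j=\sqrt2\,dB_t^j+b(X_t^j)\,dt+g_j(X_t)\,dt,\qquad
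g_j(x)=\sum_{k=1}^Na_{jk}G(x^j,x^k).
\end{equation}
We allow the \emph{full weights} $a_{jk}=1/N$ and the \emph{off-diagonal weights} $a_{jk}=1_{\{j\ne k\}}/(N-1)$. When $b$ grows like $|x|^{1+\varkappa}$, an explicit discretization has to be tamed \cite{HJK12,Sabanis13}. Cheng, Li, Liu and Liu \cite{CLLL26} analyze the scheme with step $\theta$ given, for $t\in[k\theta,(k+1)\theta]$, by
\begin{equation}\label{scheme}
\wX_t^j=\wX_{k\theta}^j+(t-k\theta)\big[b_\alpha(\wX^j_{k\theta})+g_j(\wX_{k\theta})\big]+\sqrt2\,(B^j_t-B^j_{k\theta}),
\end{equation}
where $b_\alpha(x)=b(x)/(1+\theta^\alpha|x|^\varkappa)$ and $\alpha\in(0,\frac12]$. For locally $\beta$-H\"older drift they obtain a discretization error of order $\theta^{\min\{\alpha,\beta/2\}}$ for the joint law of all particles, uniformly in time and in $N$.

The mechanism behind such bounds is a contraction estimate for the semigroup $P^N_t$ of \eqref{IPS}:
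\begin{equation}\label{contraction}
\Wl(\rho P_t^N,\rho'P_t^N)\le Ae^{-\gamma t}\,\Wl(\rho,\rho'),\qquad
\dl(x,y)=\sum_{j=1}^N|x^j-y^j|,
\end{equation}
with $A$ and $\gamma>0$ independent of $N$. Eberle \cite{Eberle16} proved estimates of this kind for nonconvex models by componentwise reflection coupling. Liu, Wu and Zhang \cite{LWZ21} refined them and deduced concentration inequalities and uniform propagation of chaos; see also \cite{DEGZ20}. Numerical applications are given in \cite{BH25,CLLL26}, and the general passage from contraction to time-uniform errors is described in \cite{SS24}. The coupling proofs bound the interaction by its absolute value. They therefore need the interaction to be weak, whether or not it destabilizes \eqref{MV}. Some restriction is unavoidable, since \eqref{MV} may have several invariant laws \cite{Dawson83}. The purpose of this paper is to identify the exact one.

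Two lines of work go beyond weak interaction. The first uses stability of the limit equation to control particle systems over long times; see \cite{MM13,DT21,Cormier22,CC26}. These results concern the empirical measure or finitely many particles, and they contain an error that vanishes only as $N\to\infty$. The second concerns gradient systems, whose invariant law is an explicit Gibbs measure. After the uniform log-Sobolev inequalities of \cite{Malrieu01,GLWZ22}, Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS23} conjectured that the log-Sobolev constant of this measure converges to its mean-field counterpart. Criteria that reach the phase transition appear in \cite{BBD25}, defective inequalities with nearly optimal constants in \cite{Wang25}, and an equivalence for a class of systems, together with a counterexample, in \cite{Monmarche26}. We answer the analogous question for \eqref{contraction}, which makes sense also when the system is irreversible and its invariant law is unknown.

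Propagation of chaos alone does not give \eqref{contraction}. Replacing the particles by independent ones, as in \cite{Sznitman91}, costs $O(\sqrt N)$ in $\Wl$. To prove contraction one must compare two configurations at a distance $r\le1$ with an error that is a small fraction of $r$. We achieve the error $O(r/\sqrt N)$. The idea is to show that every $\dl$-Lipschitz observable responds to the displacement of one particle as an additive observable $\sum_jf_j(x^j)$ would. For additive observables the response is governed by \eqref{MV}, with all its cancellations.

The proof replaces one particle at a time by an independent copy, in the spirit of the cavity method. Low-order projections of the backward $N$-particle equation were used for mean-field limits by Bresch, Duerinckx and Jabin \cite{BDJ24}. We also use Sznitman's coupling and the coupling by change of measure of \cite{ATW06}. Linearized stability of equilibria in $W_1$ is studied in \cite{Cormier22}. The moment and one-step estimates for \eqref{scheme} are those of \cite{CLLL26}.

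Our results are the following.
\begin{enumerate}
\item For an interaction of any strength, the best constant in the $\Wl$-Lipschitz estimate for $P^N_t$ converges to a constant defined through \eqref{MV} (Theorem~\ref{thm:limit}). This determines the best rate in \eqref{contraction} for large $N$ (Theorem~\ref{thm:rate}).
\item For superlinear confining drift, \eqref{contraction} holds uniformly in $N$ if and only if \eqref{MV} is exponentially ergodic. Equivalently, \eqref{MV} has a globally attracting, linearly stable equilibrium (Theorem~\ref{thm:equiv}).
\item The $W_1$ error bounds of \cite{CLLL26} for the joint law, the one-particle law and the numerical invariant law hold under this condition. The condition is also necessary for the time-uniform bound (Theorem~\ref{thm:num}).
\end{enumerate}

Section~2 contains the assumptions, the statements and two examples. The results on the particle system are proved in Section~3, and those on the McKean--Vlasov equation and the scheme in Section~4. Moment estimates are collected in the appendix.

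\section{Preliminaries}

\subsection{Notations and assumptions}
We write $|\cdot|$ for the Euclidean norm in any dimension and $\PP$ for the probability measures on $\rr^d$ with finite first moment. The $1$-Wasserstein distances for the Euclidean metric, for $\dl$ and for $\bar d_N=N^{-1}\dl$ are denoted by $W_1$, $\Wl$ and $\Wb$. Further, $\|\cdot\|_p$ is the $L^p$ norm of a random vector, $\Ent(\cdot|\cdot)$ is relative entropy, and $\|\sigma\|_\TV$ is the total mass of $|\sigma|$. For $x\in(\rr^d)^N$ put $\widehat x=N^{-1}\sum_j\delta_{x^j}$, and let $x^{j\to z}$ be the configuration obtained from $x$ by replacing $x^j$ with $z$.

The first two assumptions are in force throughout.
\begin{enumerate}
\item[{\bf(A1)}] There are $K,M,l\ge0$ and $\beta\in(0,1]$ such that, for all $x,y\in\rr^d$,
\begin{gather*}
|b(x)-b(y)|\le K(1+|x|^l+|y|^l)|x-y|^\beta,\\
\langle x-y,b(x)-b(y)\rangle\le M|x-y|^2.
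\end{gather*}
\item[{\bf(A2)}] There is $L\ge0$ such that $|G(x,y)-G(x',y')|\le L(|x-x'|+|y-y'|)$.
\end{enumerate}
The third is imposed only where stated.
\begin{enumerate}
\item[{\bf(A3)}] $\varkappa:=l+\beta-1>0$, and $\langle x,b(x)\rangle\le-c_0|x|^{2+\varkappa}+C_0$ for some $c_0,C_0>0$.
\end{enumerate}

\begin{remark}
No relation between $L$ and the other constants is required. The hypotheses of \cite{CLLL26} imply (A1)--(A3); in particular, (A3) follows on multiplying their coercivity condition for $b_\alpha$, at one fixed step size, by $1+\theta^\alpha|x|^\varkappa$. We assume neither their weak-interaction condition (H) nor two-point dissipativity at infinity.
\end{remark}

Under (A1)--(A2), equations \eqref{MV} and \eqref{IPS} are well posed for initial laws with a first moment. Write $S_t\mu_0=\mu_t$. For $\mu\in\PP$, let $p^\mu_t(x,\cdot)$ be the law at time $t$ of the \emph{tagged particle}
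\begin{equation}\label{tagged}
dY_t=\sqrt2\,dB_t+b(Y_t)\,dt+G\cv S_t\mu(Y_t)\,dt,\qquad Y_0=x.
\end{equation}
Thus $S_t\mu=\int p_t^\mu(x,\cdot)\mu(dx)$. Put $\omega=M+2L$. Let $X,X'$ solve \eqref{IPS} with the same noise, and let $Y,Y'$ solve \eqref{tagged} with the same noise and data $(x,\mu)$, $(y,\nu)$. Gronwall's lemma gives
\begin{equation}\label{sync}
\begin{gathered}
\dl(X_t,X'_t)\le e^{\omega t}\dl(X_0,X'_0),\qquad
W_1(S_t\mu,S_t\nu)\le e^{\omega t}W_1(\mu,\nu),\\
|Y_t-Y'_t|\le e^{\omega t}\big(|x-y|+W_1(\mu,\nu)\big).
\end{gathered}
\end{equation}

\subsection{Interacting particle system}
Let $\Lambda_N(t)$ and $\Lambda_\infty(t)$ be the smallest constants such that
\begin{align}
\Wl(\rho P^N_t,\rho'P^N_t)&\le\Lambda_N(t)\,\Wl(\rho,\rho'),\notag\\
\E\,W_1\big(p_t^{\LL(\xi)}(\xi,\cdot),p_t^{\LL(\eta)}(\eta,\cdot)\big)&\le\Lambda_\infty(t)\,\E|\xi-\eta|\label{Linf}
\end{align}
for all laws $\rho,\rho'$ with first moments and all pairs $(\xi,\eta)$ of integrable random vectors in $\rr^d$. The second constant depends only on \eqref{MV}. It is the Lipschitz constant of the mean-field evolution when each particle keeps its label. Set
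\[
\eps_N(x)=\begin{cases}N^{-1/2},&\text{for full weights},\\
N^{-1/2}+N^{-1}\max_{j,k}|x^j-x^k|,&\text{for off-diagonal weights}.\end{cases}
\]

\begin{thm}\label{thm:limit}
For every $T>0$ there is $C_T$, depending only on $T,M,L,d$, with the following property. If $N\ge2$ and $x,y\in(\rr^d)^N$ differ in one coordinate, with $\dl(x,y)\le1$, then
\begin{multline}\label{local}
\Big|\Wl(\delta_xP^N_T,\delta_yP^N_T)-\sum_{j=1}^NW_1\big(p_T^{\widehat x}(x^j,\cdot),p_T^{\widehat y}(y^j,\cdot)\big)\Big|\\
\le C_T\,\eps_N(x)\,\dl(x,y).
\end{multline}
For full weights, moreover,
\begin{equation}\label{limit}
\Lambda_N(T)\le\Lambda_\infty(T)+\frac{C_T}{\sqrt N},\qquad
\lim_{N\to\infty}\Lambda_N(T)=\Lambda_\infty(T).
\end{equation}
\end{thm}

Since $\Lambda_N$ is submultiplicative, this finite-time statement controls all times. Let $\Lambda_\MV(t)$ and $\Lambda_\tg(t)$ be the smallest constants such that, for all $\mu,\nu\in\PP$ and $x,y\in\rr^d$,
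\begin{align*}
W_1(S_t\mu,S_t\nu)&\le\Lambda_\MV(t)\,W_1(\mu,\nu),\\
W_1\big(p^\mu_t(x,\cdot),p^\mu_t(y,\cdot)\big)&\le\Lambda_\tg(t)\,|x-y|.
\end{align*}
The \emph{decay exponent} of a function $\Lambda$ is $\sup\{\gamma\in\rr:\sup_{t\ge0}e^{\gamma t}\Lambda(t)<\infty\}$. Denote the decay exponents of $\Lambda_\MV$ and $\Lambda_\tg$ by $\gamma_\MV$ and $\gamma_\tg$, and put
\[
\gamma_*=\min\{\gamma_\MV,\gamma_\tg\}.
\]

\begin{thm}\label{thm:rate}
Suppose that the weights are full or that {\rm(A3)} holds. For every $\gamma<\gamma_*$ there are $A$ and $N_0$ such that \eqref{contraction} holds for all $t\ge0$ and $N\ge N_0$. For $\gamma>\gamma_*$ there are no such constants.
\end{thm}

\begin{remark}
Suppose that $b+G(\cdot,z)$ is dissipative at large distances, uniformly in $z$, as in \cite{LWZ21}. Reflection coupling of a single particle \cite{Eberle16} then gives $\gamma_\tg>0$. In that setting, which includes drifts of linear growth, Theorem~\ref{thm:rate} says that large systems with full weights contract uniformly in $N$ exactly when $\Lambda_\MV(t)<1$ for some $t$.
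\end{remark}

\subsection{McKean--Vlasov equation}
Let $\pi\in\PP$ be invariant for \eqref{MV}; it has a density. Let $Q_t=p^\pi_t$ be the Markov semigroup with the frozen drift $b+G\cv\pi$. Let $\mathbb L$ be the Banach space of Lipschitz functions on $\rr^d$ modulo constants, with norm $\Lip(f)$, and let $\|\cdot\|$ be the operator norm on $\mathbb L$. The operator
\[
\mathcal Bf(z)=\int\langle G(y,z),\nabla f(y)\rangle\,\pi(dy)
\]
satisfies $\|\mathcal B\|\le L$. The Dyson series therefore defines a semigroup $U_t$ on $\mathbb L$ with
\begin{equation}\label{dyson}
U_t=Q_t+\int_0^tU_s\mathcal BQ_{t-s}\,ds=Q_t+\int_0^tQ_{t-s}\mathcal BU_s\,ds,
\end{equation}
the integrals being taken pointwise. It is the dual of the linearization of $S_t$ at $\pi$. Let $\gamma_\fr$ and $\gamma_\lin$ be the decay exponents of $\|Q_t\|$ and $\|U_t\|$. These are spectral gaps: $e^{-\gamma_\fr}$ and $e^{-\gamma_\lin}$ are the spectral radii of $Q_1$ and $U_1$, which are compact under (A3). We call $\pi$ \emph{linearly stable} if $\gamma_\lin>0$.

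\begin{thm}\label{thm:equiv}
Assume {\rm(A1)--(A3)}, with either choice of weights. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There are $A,\gamma>0$ such that \eqref{contraction} holds for all $N\ge2$ and $t\ge0$.
\item[(b)] $\gamma_\MV>0$.
\item[(c)] Equation \eqref{MV} is exponentially ergodic: there are $\pi\in\PP$ and $C,c>0$ such that $W_1(S_t\mu,\pi)\le Ce^{-ct}$ for all $\mu\in\PP$ and $t\ge1$.
\item[(d)] There is a linearly stable invariant law $\pi$ such that $W_1(S_t\mu,\pi)\to0$ as $t\to\infty$ for every $\mu\in\PP$.
\end{enumerate}
If they hold, the optimal rate in Theorem~\ref{thm:rate} is
\[
\gamma_*=\min\{\gamma_\lin,\gamma_\fr\}>0.
\]
\end{thm}

By Lemma~\ref{lem:down} below, it is enough to check (c) on sets of initial laws with bounded second moment. The standard consequences of \eqref{contraction}, obtained for weak interaction in \cite{LWZ21}, now hold throughout the exponentially ergodic regime.

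\begin{corollary}\label{cor:conc}
Under the equivalent conditions of Theorem~\ref{thm:equiv}, the system \eqref{IPS} has a unique invariant law $\pi^N$, and $\Wb(\pi^N,\pi^{\otimes N})\le CN^{-1/2}$. If $F$ is $1$-Lipschitz for $\dl$, then, with $A,\gamma$ from {\rm(a)},
\[
\pi^N\big(F-\pi^N(F)\ge Ns\big)\le\exp\Big(-\frac{\gamma Ns^2}{2A^2}\Big),\qquad s\ge0.
\]
\end{corollary}

\subsection{Tamed Euler scheme}
Fix $\alpha\in(0,\frac12]$ and put $q=\max\{2,2\varkappa+1\}$. The initial value $\wX_0$ is independent of the Brownian motions.

\begin{thm}\label{thm:num}
Assume {\rm(A1)--(A3)} and that \eqref{MV} is exponentially ergodic. Let $A,\gamma$ be as in Theorem~\ref{thm:equiv}{\rm(a)} and let $m<\infty$. There are $\theta_0,C>0$ such that the following holds for all $N\ge2$, $0<\theta<\theta_0$ and $T\ge0$, whenever $\max_j\E|\wX^j_0|^q\le m$.
\begin{enumerate}
\item[(i)] The joint law satisfies
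\[
\Wb(\LL(\wX_T),\pi^N)\le Ae^{-\gamma T}\Wb(\LL(\wX_0),\pi^N)+C\theta^{\min\{\alpha,\beta/2\}}.
\]
\item[(ii)] The chain $(\wX_{k\theta})_{k\ge0}$ has a unique invariant law $\pi^N_\theta$. This law and its one-particle marginal $\pi_\theta^{N,1}$ satisfy
\begin{align*}
\Wb(\pi^N_\theta,\pi^N)&\le C\theta^{\min\{\alpha,\beta/2\}},\\
W_1(\pi_\theta^{N,1},\pi)&\le C\big(\theta^{\min\{\alpha,\beta/2\}}+N^{-1/2}\big).
\end{align*}
\item[(iii)] If $\LL(\wX_0)=\mu_0^{\otimes N}$, then
\[
W_1(\LL(\wX_T^1),\pi)\le Ae^{-\gamma T}W_1(\mu_0,\pi)+C\big(\theta^{\min\{\alpha,\beta/2\}}+N^{-1/2}\big).
\]
\end{enumerate}
Conversely, assume only {\rm(A1)--(A3)}. Suppose that, for some $\pi\in\PP$ and $A,\gamma>0$, the bound {\rm(iii)} holds for every compactly supported $\mu_0$, with $C$ and $\theta_0$ allowed to depend on $\mu_0$. Then \eqref{MV} is exponentially ergodic.
\end{thm}

\begin{example}[The double-well model up to the critical point]
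Let $d=1$, $b(x)=a(x-x^3)$ and $G(x,y)=a\rho y$, with $a,\rho>0$. The law $\pi\propto e^{-a(x^4/4-x^2/2)}$ is invariant. Denote its variance by $\sigma_a^2$. We claim that the conditions of Theorem~\ref{thm:equiv} hold if and only if
\begin{equation}\label{CW}
a\rho\,\sigma_a^2<1,
\end{equation}
which is the subcritical regime of this model \cite{Dawson83}. The sufficient condition verified in \cite{CLLL26} is $\rho<e^{-a/4}/\sqrt{\pi a}$. As $a\to\infty$ this threshold is exponentially small, whereas that in \eqref{CW} is asymptotic to $1/a$.

Let $\iota(x)=x$. Here $\mathcal Bf=a\rho\,\pi(f')\,\iota$. By \eqref{dyson}, the function $k_f(t)=\pi((U_tf)')$ solves the renewal equation
\[
k_f(t)=\pi((Q_tf)')+\int_0^tR(t-s)k_f(s)\,ds,\qquad R(t)=a\rho\,\pi((Q_t\iota)').
\]
The kernel $R$ is nonnegative, since $Q_t$ preserves monotonicity, and it decays exponentially by Lemma~\ref{lem:compact}. Reversibility gives $R(t)=-a\rho\frac d{dt}\pi(\iota\,Q_t\iota)$, so $\int_0^\infty R=a\rho\sigma_a^2$. Under \eqref{CW}, $k_f$ and hence $\|U_t\|$ decay exponentially. Otherwise the nonnegative function $k_\iota$ is not integrable, and (d) fails.

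It remains to check attraction under \eqref{CW}. By the GHS inequality \cite{EMN76}, the mean of the law proportional to $e^{hx}\pi(dx)$ is concave in $h\ge0$, hence at most $\sigma_a^2h$. Let $\bar m=\limsup_{t\to\infty}\E\bar X_t$, which is finite, and suppose that $\bar m>0$. For $h>a\rho\bar m$, the process $\bar X$ is dominated from some time on by a diffusion with drift $b+h$. Hence $\bar m\le\sigma_a^2h$, and letting $h\downarrow a\rho\bar m$ contradicts \eqref{CW}. By symmetry $\E\bar X_t\to0$. Formula \eqref{duhamel} and $\gamma_\fr>0$ then give $S_t\mu\to\pi$.
\end{example}

\begin{example}[Non-gradient interactions of any strength]
Let $V(x)=|x|^4/4-|x|^2/2$ on $\rr^d$, $b=-\nabla V$ and $\pi\propto e^{-V}$. Take smooth compactly supported vector fields $v_1,v_2$, set $\psi_i=\langle v_i,\nabla V\rangle-\nabla\cdot v_i$, and let
\[
G(x,y)=J\big(v_1(x)\psi_2(y)-v_2(x)\psi_1(y)\big),\qquad J\in\rr.
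\]
In general this kernel does not derive from a potential. Since $\pi(\psi_i)=0$, the law $\pi$ is invariant. Integration by parts gives $\int\langle v_i,\nabla\log(\mu_t/\pi)\rangle d\mu_t=\mu_t(\psi_i)$, so the interaction drops out of the entropy balance:
\[
\frac d{dt}\Ent(\mu_t|\pi)=-\int\Big|\nabla\log\frac{\mu_t}\pi\Big|^2d\mu_t.
\]
By Lemmas~\ref{lem:smooth} and~\ref{lem:down} and convexity of entropy, $\Ent(\mu_2|\pi)$ is bounded uniformly in $\mu_0$. The log-Sobolev and Talagrand inequalities for $\pi$ now give (c). Thus \eqref{contraction} and Theorem~\ref{thm:num} hold for every $J$.
\end{example}

\begin{remark}
The orders in $\theta$ and $N$ in Theorem~\ref{thm:num} are those of \cite{CLLL26}, and we do not claim that they are optimal. Unlike the constants there, ours depend on the stability constants of \eqref{MV} and are not given by closed formulas in the coefficients.
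\end{remark}

\section{Proof of the main results for the interacting particle system}

Fix $T>0$. In Sections~3.1 and~3.2, times lie in $(0,T]$ and $C$ depends only on $T,M,L,d$. Let $F$ be $1$-Lipschitz for $\dl$, and write $P_t=P^N_t$. Since the drift is locally H\"older, interior Schauder theory shows that $P_tF$ is a classical solution of the Kolmogorov equation for $t>0$. Kantorovich duality and \eqref{sync} give
\begin{equation}\label{apriori}
\Lambda_N(t)=\sup_F\max_j\|\nabla_jP_tF\|_\infty\le e^{\omega t}.
\end{equation}

We say that an It\^o process $\Xi$ in $(\rr^d)^N$ has \emph{defect} $e$ if
\[
d\Xi^j_t=\sqrt2\,dB^j_t+\big(b(\Xi^j_t)+g_j(\Xi_t)+e^j_t\big)\,dt
\]
for some independent Brownian motions $B^j$. If $\Xi_0$ is deterministic and $e$ is integrable, It\^o's formula and \eqref{apriori} yield, for $t\le s$,
\begin{equation}\label{ito}
\E P_{s-t}F(\Xi_t)=P_sF(\Xi_0)+\int_0^t\sum_k\E\langle e^k_\tau,\nabla_kP_{s-\tau}F(\Xi_\tau)\rangle\,d\tau .
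\end{equation}
The main example is the following. Let $X$ solve \eqref{IPS} and let $dZ_t=\sqrt2\,d\widetilde B_t+(b(Z_t)+\zeta_t)dt$, with a further independent Brownian motion $\widetilde B$. Then $X_t^{j\to Z_t}$ has defect
\begin{equation}\label{defect}
\begin{aligned}
e_t^j&=\zeta_t-g_j(X_t^{j\to Z_t}),\\
e^k_t&=a_{kj}\big(G(X^k_t,X^j_t)-G(X^k_t,Z_t)\big),\qquad k\ne j.
\end{aligned}
\end{equation}
The terms $k\ne j$ contribute $-\E I^j_{s-\tau}(X_\tau,Z_\tau)$ to the integrand of \eqref{ito}, where
\[
I^j_s(x,z)=\sum_{k\ne j}a_{kj}\big\langle G(x^k,z)-G(x^k,x^j),\nabla_kP_sF(x^{j\to z})\big\rangle .
\]
For both choices of weights, $(a_{jk})$ is doubly stochastic, $a_{jk}\le2/N$ and $\sum_k|a_{jk}-1/N|\le2/N$.

\subsection{Three preliminary estimates}
Consider in $\rr^n$ the equation $dY_t=\sqrt2\,dB_t+\mathfrak b_t(Y_t)dt$, where $\mathfrak b$ is continuous and
\[
\langle y-y',\mathfrak b_t(y)-\mathfrak b_t(y')\rangle\le\omega'|y-y'|^2,\qquad\omega'=M+3L.
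\]
Let $\mathfrak q_t(y)$ be the law of $Y_t$ when $Y_0=y$. If an adapted drift $e_s$ is added, the law $\mathfrak q$ of the resulting process at time $t$ satisfies
\begin{equation}\label{girsanov}
\Ent(\mathfrak q|\mathfrak q_t(y))\le\frac14\int_0^t\E|e_s|^2ds.
\end{equation}
This standard bound follows from Girsanov's theorem, localization and lower semicontinuity of entropy. We also use
\begin{equation}\label{pinsker}
\int|f|\,d|\mu-\nu|\le\big(2\Ent(\mu|\nu)\,(\mu+\nu)(f^2)\big)^{1/2},
\end{equation}
which follows from the Cauchy--Schwarz inequality and $\int(\sqrt{d\mu}-\sqrt{d\nu})^2\le\Ent(\mu|\nu)$.

\begin{lem}\label{lem:smooth}
Let $\mathfrak q'_t(y')$ be the law at time $t$ of the solution started at $y'$ with drift $\mathfrak b+v$, where $v$ is bounded. Then, with $C$ independent of $n$,
\[
\Ent(\mathfrak q'_t(y')|\mathfrak q_t(y))^{1/2}\le C\big(t^{-1/2}|y-y'|+\|v\|_\infty\big).
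\]
\end{lem}

\begin{proof}
We use the coupling of \cite{ATW06}. Let $Y'$ be the perturbed solution and put $\kappa=e^{\omega't}|y-y'|/t$. Start $Y$ at $y$, with the same noise and the additional drift $v_s(Y'_s)+\kappa(Y'_s-Y_s)/|Y'_s-Y_s|$, and set $Y=Y'$ once they meet. Before the meeting, $\frac d{ds}|Y_s-Y_s'|\le\omega'|Y_s-Y_s'|-\kappa$. Hence $Y_t=Y'_t$, and \eqref{girsanov} bounds the entropy by $t(\kappa+\|v\|_\infty)^2/4$.
\end{proof}

The next lemma shows that moving one particle changes the gradients in the other particles very little on average.

\begin{lem}\label{lem:mixed}
For all $j$, $x\in(\rr^d)^N$ and $z\in\rr^d$,
\[
\sum_{k\ne j}a_{kj}\big|\nabla_kP_sF(x^{j\to z})-\nabla_kP_sF(x)\big|\le\frac{C(1+|z-x^j|)}{\sqrt{Ns}}.
\]
\end{lem}

\begin{proof}
Take $\zeta_t=g_j(X_t^{j\to Z_t})$ in \eqref{defect}, so that $e^j=0$. Then $(X,Z)$ is a diffusion in $(\rr^d)^{N+1}$, and its drift is one-sided Lipschitz for the Euclidean norm with constant $\omega'$. Let $\widehat P_t$ be its semigroup, and set $D_s(x,z)=P_sF(x^{j\to z})-P_sF(x)$. By \eqref{ito},
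\[
D_s=\widehat P_sD_0+\int_0^s\widehat P_\tau I^j_{s-\tau}\,d\tau .
\]
By \eqref{apriori}, both $|D_0|$ and $|I^j_{s-\tau}|$ are at most $C|z-x^j|$. Since $|g_j(x^{j\to z})-g_j(x)|\le2L|z-x^j|$, It\^o's formula gives
\[
\E|Z_\tau-X^j_\tau|^2\le C(1+|z-x^j|^2)
\]
for the process started at $(x,z)$. Lemma~\ref{lem:smooth} and \eqref{pinsker} therefore bound the Euclidean norm of the full gradient:
\[
|\nabla D_s(x,z)|\le C\Big(s^{-1/2}+\int_0^s\tau^{-1/2}d\tau\Big)(1+|z-x^j|).
\]
For $k\ne j$, the difference in the statement is $\nabla_kD_s(x,z)$. Apply the Cauchy--Schwarz inequality, using $\sum_ka_{kj}^2\le2/N$.
\end{proof}

Now fix $x\in(\rr^d)^N$ and let $X$ solve \eqref{IPS} from $x$. Put
\[
\eps=\eps_N(x),\qquad\mu_t^j=p_t^{\widehat x}(x^j,\cdot),\qquad
\mu_t=S_t\widehat x=\frac1N\sum_j\mu^j_t.
\]
Let $\bar X^j$ solve \eqref{tagged} with data $(x^j,\widehat x)$ and the same Brownian motion as $X^j$. Let $Y^j$ be a copy of $\bar X^j$ driven by a further independent Brownian motion. Define $w^j_t(z)=1+|z-\E\bar X^j_t|^2$. It\^o's formula for $|\bar X^j_t-Y^j_t|^4$ and the one-sided Lipschitz condition give
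\begin{equation}\label{central}
\int(w_t^j)^2\,d\mu^j_t\le C.
\end{equation}
Note that this bound does not depend on $x$.

\begin{lem}\label{lem:lln}
For all $j$ and $z\in\rr^d$,
\begin{gather}
\|X^j_t-\bar X^j_t\|_2\le C\eps,\label{lln1}\\
\big\|g_j(X_t^{j\to z})-G\cv\mu_t(z)\big\|_2\le C\eps\,w^j_t(z)^{1/2},\label{lln2}\\
\big\|\LL(X_t^{j\to Y^j_t})-\LL(X_t)\big\|_\TV\le C\eps.\label{lln3}
\end{gather}
\end{lem}

\begin{proof}
Write
\begin{align*}
\chi^j_t(z)&:=\sum_ka_{jk}G(z,\bar X^k_t)-G\cv\mu_t(z)\\
&=\sum_ka_{jk}\big(G(z,\bar X^k_t)-G\cv\mu^k_t(z)\big)
+\sum_k\Big(a_{jk}-\frac1N\Big)G\cv(\mu^k_t-\mu^j_t)(z).
\end{align*}
The first sum has independent centered terms, so its $L^2$ norm is at most $CN^{-1/2}$ by \eqref{central}. This remains true at $z=\bar X^j_t$: condition on $\bar X^j_t$, and note that the term $k=j$ is $O(1/N)$ in $L^2$. The second sum vanishes for full weights. For off-diagonal weights it is at most $CN^{-1}\max_k|x^k-x^j|$ by \eqref{sync}. Hence $\|\chi^j_t(z)\|_2+\|\chi^j_t(\bar X^j_t)\|_2\le C\eps$.

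The distances $r^j_t=|X^j_t-\bar X^j_t|$ satisfy
\[
r^j_t\le\int_0^t\Big((M+L)r^j_s+L\sum_ka_{jk}r^k_s+|\chi^j_s(\bar X^j_s)|\Big)ds.
\]
Taking $L^2$ norms and the maximum over $j$, we obtain \eqref{lln1} from Gronwall's lemma. Then \eqref{lln2} follows from
\[
|g_j(X_t^{j\to z})-G\cv\mu_t(z)|\le|\chi^j_t(z)|+L\sum_ka_{jk}r^k_t+La_{jj}|z-X^j_t|.
\]
Finally, $X^{j\to Y^j}$ starts at $x$ and has the defect \eqref{defect} with $Z=Y^j$ and $\zeta_t=G\cv\mu_t(Y^j_t)$. By independence and \eqref{central}--\eqref{lln2},
\[
\E|e_t|^2\le C\eps^2+L^2\sum_ka_{kj}^2\,\E|X^j_t-Y^j_t|^2\le C\eps^2.
\]
So \eqref{lln3} follows from \eqref{girsanov} and \eqref{pinsker}.
\end{proof}

\subsection{Reduction to additive observables}
The following proposition is the central step.

\begin{prop}\label{prop:additive}
Let $y$ differ from $x$ only in the coordinate $i$, with $r=|x^i-y^i|\le1$, and put $\nu^j_t=p_t^{\widehat y}(y^j,\cdot)$. The functions $f_j(z)=\E F(X_T^{j\to z})$ are $1$-Lipschitz, and
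\[
\Big|P_TF(y)-P_TF(x)-\sum_{j=1}^N(\nu^j_T-\mu^j_T)(f_j)\Big|\le C\eps r.
\]
\end{prop}

\begin{proof}
The Lipschitz property is clear. Since $W_1(\widehat x,\widehat y)\le r/N$, the left side is at most $Cr$ by \eqref{sync}. We may thus assume $\eps\le1$. Then \eqref{central} and \eqref{lln1} give
\begin{equation}\label{zX}
\E(1+|z-X^j_t|)^2\le Cw^j_t(z).
\end{equation}

\emph{Step 1: the two mean-field evolutions.} Let $\nu_t=S_t\widehat y=N^{-1}\sum_j\nu^j_t$ and $v_t=G\cv(\nu_t-\mu_t)$. By \eqref{sync}, $\|v_t\|_\infty\le Cr/N$, and \eqref{central} also holds with $\nu^j_t$ in place of $\mu^j_t$. Lemma~\ref{lem:smooth} gives
\[
\Ent(\nu^j_t|\mu^j_t)^{1/2}\le Cr\big(t^{-1/2}1_{\{j=i\}}+N^{-1}\big).
\]
Hence, by \eqref{pinsker},
\begin{equation}\label{sumTV}
\sum_j\int w^j_t\,d|\nu^j_t-\mu^j_t|\le Crt^{-1/2}.
\end{equation}

\emph{Step 2: an interpolation.} Let $Z^j$ solve \eqref{tagged} with data $(y^j,\widehat y)$, independently of $X$. With $u_t=P_{T-t}F$, set
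\[
\Phi(t)=\sum_j\Big(\E u_t\big(X_t^{j\to Z^j_t}\big)-\E u_t\big(X_t^{j\to Y^j_t}\big)\Big).
\]
At $t=0$ only the term $j=i$ survives, so $\Phi(0)=P_TF(y)-P_TF(x)$. By independence, $\Phi(T)=\sum_j(\nu^j_T-\mu^j_T)(f_j)$. Apply \eqref{ito} and \eqref{defect} to each term, with $\zeta_t=G\cv\mu_t(Y^j_t)$ for $Y^j$ and $\zeta_t=G\cv\mu_t(Z^j_t)+v_t(Z^j_t)$ for $Z^j$. We find that $\Phi$ is absolutely continuous, with
\begin{equation}\label{dPhi}
\Phi'(t)=\sum_j(\nu^j_t-\mu^j_t)(R^j_t)+\sum_j\E\Psi^j_t\big(X_t^{j\to Z^j_t}\big),
\end{equation}
where
\begin{align*}
R^j_t(z)&=\E\big\langle G\cv\mu_t(z)-g_j(X_t^{j\to z}),\nabla_ju_t(X_t^{j\to z})\big\rangle-\E I^j_{T-t}(X_t,z),\\
\Psi^j_t(x')&=\langle v_t(x'^j),\nabla_ju_t(x')\rangle,\qquad x'\in(\rr^d)^N.
\end{align*}
Note that $\|\Psi^j_t\|_\infty\le Cr/N$.

\emph{Step 3: up to constants, the functions $R^j_t$ almost coincide.} The first term of $R^j_t(z)$ is at most $C\eps w^j_t(z)$ in absolute value, by \eqref{apriori} and \eqref{lln2}. In the second term, replace $\nabla_ku_t(X_t^{j\to z})$ by $\nabla_ku_t(X_t)$. By (A2), Lemma~\ref{lem:mixed} and \eqref{zX}, the error is at most
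\[
\frac{C\,\E\big[|z-X^j_t|(1+|z-X^j_t|)\big]}{\sqrt{N(T-t)}}\le\frac{C\eps\,w^j_t(z)}{\sqrt{T-t}}.
\]
Next replace $\sum_{k\ne j}a_{kj}$ by $N^{-1}\sum_k$, at a cost $CN^{-1}w^j_t(z)$. It follows that
\begin{equation}\label{RH}
\big|R^j_t(z)+H_t(z)-c^j_t\big|\le\frac{C\eps\,w^j_t(z)}{\sqrt{T-t}},
\end{equation}
where
\begin{align*}
H_t(z)&=\frac1N\sum_k\E\langle G(X^k_t,z),\nabla_ku_t(X_t)\rangle,\\
c^j_t&=\frac1N\sum_k\E\langle G(X^k_t,X^j_t),\nabla_ku_t(X_t)\rangle .
\end{align*}

\emph{Step 4: cancellation.} The constants $c^j_t$ integrate to zero against $\nu^j_t-\mu^j_t$. Since $H_t$ does not depend on $j$,
\[
\sum_j(\nu^j_t-\mu^j_t)(H_t)=N(\nu_t-\mu_t)(H_t)=\sum_k\E\Psi^k_t(X_t).
\]
Together with \eqref{sumTV}, \eqref{dPhi} and \eqref{RH}, this gives
\[
|\Phi'(t)|\le\frac{C\eps r}{\sqrt{t(T-t)}}+\sum_j\Big|\E\Psi^j_t\big(X_t^{j\to Z^j_t}\big)-\E\Psi^j_t(X_t)\Big|.
\]
By \eqref{lln3} and independence, the laws of $X_t^{j\to Z^j_t}$ and $X_t$ are at total variation distance at most $C\eps+\|\nu^j_t-\mu^j_t\|_\TV$. By \eqref{sumTV}, the last sum is therefore at most
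\[
\frac{Cr}N\big(N\eps+rt^{-1/2}\big)\le C\eps rt^{-1/2}.
\]
Integration over $(0,T)$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:limit}]
In Proposition~\ref{prop:additive} we have $(\nu^j_T-\mu^j_T)(f_j)\le W_1(\mu^j_T,\nu^j_T)$. Taking the supremum over $F$ gives one half of \eqref{local}. For the other half take $F(x')=\sum_jh_j(x'^j)$, where $h_j$ is a Kantorovich potential for $(\nu^j_T,\mu^j_T)$; then $f_j-h_j$ is constant.

Apply \eqref{Linf} to $(\xi,\eta)=(x^J,y^J)$, with $J$ uniform on $\{1,\dots,N\}$. This gives $\sum_jW_1(\mu^j_T,\nu^j_T)\le\Lambda_\infty(T)r$. Letting $r\to0$ in \eqref{local}, we obtain for both choices of weights
\begin{equation}\label{pointwise}
\max_i|\nabla_iP_TF(x)|\le\Lambda_\infty(T)+C\eps_N(x).
\end{equation}
By \eqref{apriori}, this proves the inequality in \eqref{limit}.

It remains to show that, again for both choices of weights,
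\begin{equation}\label{liminf}
\liminf_{N\to\infty}\Lambda_N(T)\ge\Lambda_\infty(T).
\end{equation}
Let $(x^j,y^j)_{j\le N}$ be independent copies of an integrable pair $(\xi,\eta)$. The $W_1$ distances between the marginals of $\delta_xP_T$ and $\delta_yP_T$ add up to at most $\Lambda_N(T)\dl(x,y)$. By \eqref{lln1} and \eqref{sync}, the $j$-th marginal of $\delta_xP_T$ is within
\[
C\eps_N(x)+CW_1(\widehat x,\LL(\xi))
\]
of $p_T^{\LL(\xi)}(x^j,\cdot)$, and similarly for $y$. These errors tend to zero in mean, by the law of large numbers and because $\E\max_j|x^j|=o(N)$. Dividing by $N$ and taking expectations shows that \eqref{Linf} holds with the constant $\liminf_N\Lambda_N(T)$.
\end{proof}

\subsection{The long-time rate}
We need a standard perturbation bound, and a moment estimate whose proof is in the appendix.

\begin{lem}\label{lem:perturb}
Suppose that $\Lambda_N(t)\le Ae^{-\gamma t}$ for all $t\ge0$, where $\gamma\in\rr$. If $\Xi$ has defect $e$ and $\Xi_0$ is integrable, then for every $T\ge0$,
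\[
\Wl\big(\LL(\Xi_T),\LL(\Xi_0)P_T\big)\le Ae^{\omega+|\gamma|}\int_0^Te^{-\gamma(T-t)}\sum_j\E|e^j_t|\,dt.
\]
The same statement holds for a drift $e_t$ added to \eqref{tagged}, with $W_1$ and $\Lambda_\tg$ in place of $\Wl$ and $\Lambda_N$.
\end{lem}

\begin{proof}
Choose $0=t_0<\dots<t_n=T$ with steps at most $1$. Synchronous coupling on $[t_k,t_{k+1}]$ gives
\[
\Wl\big(\LL(\Xi_{t_{k+1}}),\LL(\Xi_{t_k})P_{t_{k+1}-t_k}\big)\le e^\omega\int_{t_k}^{t_{k+1}}\sum_j\E|e^j_t|\,dt.
\]
Apply $P_{T-t_{k+1}}$ to both laws and sum over $k$. For \eqref{tagged}, use that the transition kernel from time $s$ to time $T$ is $p^{S_s\mu}_{T-s}$.
\end{proof}

\begin{lem}\label{lem:down}
Assume {\rm(A3)}. There is a nonincreasing function $t\mapsto\mathsf R_t$, finite for $t>0$, such that for all $\mu\in\PP$, all $N$, and all starting points of \eqref{IPS},
\[
\int|z|^2S_t\mu(dz)\le\mathsf R_t,\qquad\frac1N\sum_j\E|X^j_t|^2\le\mathsf R_t.
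\]
If $\pi$ is invariant, the same type of bound holds for $\sup_x\int|z|^2Q_t(x,dz)$.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}]
Let $\gamma<\gamma'<\gamma_*$. Regard a tagged particle in the flow $S_t\nu$ as one in the flow $S_t\mu$ with an added drift, which is bounded by $L\Lambda_\MV(t)W_1(\mu,\nu)$. Lemma~\ref{lem:perturb} gives
\[
W_1\big(p^\mu_T(x,\cdot),p^\nu_T(y,\cdot)\big)\le C'e^{-\gamma'T}\big(|x-y|+T\,W_1(\mu,\nu)\big),
\]
with $C'$ independent of $T$. Hence $\Lambda_\infty(T)\le C'(1+T)e^{-\gamma'T}$.

We claim that
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\Lambda_N(T+1)\le e^\omega\Lambda_\infty(T).
\end{equation}
For full weights this follows from \eqref{limit}. For off-diagonal weights, let $X,X'$ be synchronously coupled solutions from $x,y$, where $\dl(x,y)\le1$. By \eqref{sync}, $\eps_N\le C\eps_N(X_1)$ on the segment from $X_1$ to $X_1'$. So \eqref{pointwise} gives
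\[
|P_{T+1}F(x)-P_{T+1}F(y)|\le e^\omega\big(\Lambda_\infty(T)+C_T\E\eps_N(X_1)\big)\dl(x,y).
\]
By Lemma~\ref{lem:down}, $\E\eps_N(X_1)\le(1+2\sqrt{\mathsf R_1})N^{-1/2}$ for every $x$. This proves \eqref{limsup}.

Choose $T$ with $e^\omega\Lambda_\infty(T)<e^{-\gamma(T+1)}$. Then $\Lambda_N(T+1)\le e^{-\gamma(T+1)}$ for all large $N$. Submultiplicativity and \eqref{apriori} give \eqref{contraction} with $A=e^{(\omega+|\gamma|)(T+1)}$.

For optimality it suffices, by \eqref{liminf}, to prove $\Lambda_\infty\ge\max\{\Lambda_\MV,\Lambda_\tg\}$. The bound $\Lambda_\infty\ge\Lambda_\MV$ follows from convexity of $W_1$. For the other bound, let $(\xi,\eta)$ equal $(x,y)$ and $(y,x)$ with probability $s$ each, and otherwise let $\xi=\eta$ have law $\mu$. Both variables have law $\mu^s=(1-2s)\mu+s\delta_x+s\delta_y$, and \eqref{Linf} becomes
\[
W_1\big(p_t^{\mu^s}(x,\cdot),p_t^{\mu^s}(y,\cdot)\big)\le\Lambda_\infty(t)|x-y|.
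\]
Let $s\to0$ and use \eqref{sync}.
\end{proof}

\section{Proof of the main results for the McKean--Vlasov equation and the tamed Euler scheme}

Assumptions (A1)--(A3) hold throughout this section.

\subsection{Proof of the main result for the McKean--Vlasov equation}

\begin{lem}\label{lem:compact}
For each fixed $N$, the function $\Lambda_N$ decays exponentially. If $\pi$ is invariant, then $\gamma_\fr>0$, and $Q_t$ and $U_t$ are compact on $\mathbb L$ for $t>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:down}, there is a ball to which every $Q_1(x,\cdot)$ gives mass at least $\frac12$. For $x,y$ in this ball, Lemma~\ref{lem:smooth} bounds the relative entropy of $Q_1(x,\cdot)$ and $Q_1(y,\cdot)$. Their overlap is then bounded below, by the inequality $\int d\mu\wedge d\nu\ge\frac12e^{-\Ent(\mu|\nu)}$. Hence $\osc(Q_2g)\le\vartheta\osc(g)$ for bounded $g$, with some $\vartheta<1$. Lemmas~\ref{lem:down} and~\ref{lem:smooth} also give
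\[
\osc(Q_1f)\le C\Lip(f),\qquad\Lip(Q_1g)\le C\osc(g).
\]
So $\|Q_t\|$ decays exponentially. The same argument applies to $P^N_t$, with constants depending on $N$.

Let $\Lip(f_n)\le1$ and $f_n(0)=0$. The functions $Q_{t/2}f_n$ are uniformly bounded and uniformly Lipschitz, so a subsequence converges locally uniformly. By Lemma~\ref{lem:smooth} and \eqref{pinsker},
\[
\Lip(Q_{t/2}g)\le C_t\sup_x\big(Q_{t/2}(g^2)(x)\big)^{1/2}.
\]
The laws $Q_{t/2}(x,\cdot)$ are uniformly tight, so $Q_tf_n$ converges in $\mathbb L$ along the subsequence. Thus $Q_t$ is compact. If the first integral in \eqref{dyson} is restricted to $s\le t-\delta$, it factors through $Q_\delta$. Hence $U_t$ is a norm limit of compact operators.
\end{proof}

\begin{lem}\label{lem:linear}
Let $\pi$ be invariant, $T>0$ and $\Lip(f)\le1$. For $\mu,\nu\in\PP$ put $\delta=W_1(\mu,\pi)+W_1(\nu,\pi)$. Then
\begin{gather}
\big|(S_T\nu-S_T\mu)(f)-(\nu-\mu)(U_Tf)\big|\le C_T\,\delta\,W_1(\mu,\nu),\label{lin1}\\
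\Lip(p^\mu_Tf-Q_Tf)\le C_TW_1(\mu,\pi).\label{lin2}
\end{gather}
\end{lem}

\begin{proof}
It\^o's formula for $Q_{t-s}f$ along \eqref{tagged} gives
\begin{equation}\label{duhamel}
p^\mu_tf=Q_tf+\int_0^tp^\mu_s\big\langle G\cv(S_s\mu-\pi),\nabla Q_{t-s}f\big\rangle\,ds.
\end{equation}
By Lemma~\ref{lem:smooth}, for $s\le T$,
\[
\|p^\mu_s(x,\cdot)-p^\nu_s(y,\cdot)\|_\TV\le C_T\big(s^{-1/2}|x-y|+W_1(\mu,\nu)\big).
\]
The case $\nu=\mu$ and \eqref{duhamel} prove \eqref{lin2}. Integrating against an optimal coupling gives
\begin{equation}\label{TVflow}
\|S_s\nu-S_s\mu\|_\TV\le C_Ts^{-1/2}W_1(\mu,\nu).
\end{equation}

Put $\sigma_s=S_s\nu-S_s\mu$. Integrate \eqref{duhamel} against $\mu$, do the same for $\nu$, and subtract:
\begin{align*}
\sigma_t(f)={}&\sigma_0(Q_tf)+\int_0^t\sigma_s(\mathcal BQ_{t-s}f)\,ds
+\int_0^t(S_s\nu-\pi)\big(\langle G\cv\sigma_s,\nabla Q_{t-s}f\rangle\big)\,ds\\
&+\int_0^t\sigma_s\big(\langle G\cv(S_s\mu-\pi),\nabla Q_{t-s}f\rangle\big)\,ds.
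\end{align*}
By \eqref{sync} and \eqref{TVflow}, the last two integrals are at most $C_T\delta W_1(\mu,\nu)$ in absolute value. By \eqref{dyson}, the functionals $f\mapsto\sigma_0(U_tf)$ solve the same equation without these two terms. Take the difference, then the supremum over $f$, and apply Gronwall's lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:equiv}]
(a)$\Rightarrow$(b) follows from Theorem~\ref{thm:rate}.

(b)$\Rightarrow$(c). For large $T$, the map $S_T$ is a strict contraction of the complete space $(\PP,W_1)$. Its unique fixed point $\pi$ is invariant, because $S_t$ commutes with $S_T$. By Lemma~\ref{lem:down}, $W_1(S_1\mu,\pi)$ is bounded uniformly in $\mu$. This gives (c).

(c)$\Rightarrow$(d). By continuity of $S_t$, the law $\pi$ is invariant. Suppose that the spectral radius $\varrho$ of $U_1$ is at least $1$. By compactness there is a nonconstant, complex-valued Lipschitz function $f$ with $U_1f=\lambda f$ modulo constants and $|\lambda|=\varrho$. Choose $z$ with $f(z)\ne\pi(f)$. For $0<s<1$, put
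\[
\sigma_n=S_n\big((1-s)\pi+s\delta_z\big)-\pi,\qquad d_n=\|\sigma_n\|_{\mathbb L^*}.
\]
Then $d_0\le Cs$ and $d_n\le Ce^{-cn}$, with constants independent of $s$. By \eqref{lin1},
\begin{equation}\label{rec}
\sigma_{n+1}=U_1^*\sigma_n+\tau_n,\qquad\|\tau_n\|_{\mathbb L^*}\le Cd_n^2\le Ce^{-cn}d_n.
\end{equation}
For $0<\eta<1$ we have $\|U_1^n\|\le C_\eta(\varrho e^\eta)^n$. Iterating \eqref{rec} shows that $\bar d_n=(\varrho e^\eta)^{-n}d_n$ satisfies
\[
\bar d_n\le C_\eta\Big(s+\sum_{k<n}e^{-ck}\bar d_k\Big).
\]
The discrete Gronwall lemma gives $d_n\le C_\eta s(\varrho e^\eta)^n$. Testing \eqref{rec} against $f$ gives
\[
\lambda^{-n}\sigma_n(f)=\sigma_0(f)+\sum_{k<n}\lambda^{-k-1}\tau_k(f),
\]
and the left side tends to zero. Using both bounds on $d_k$, we get
\[
s|f(z)-\pi(f)|\le C\sum_{k\ge0}\varrho^{-k}d_k^{1+\eta}d_k^{1-\eta}
\le C_\eta s^{1+\eta}\sum_{k\ge0}\big(\varrho^\eta e^{\eta(1+\eta)-c(1-\eta)}\big)^k.
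\]
The series converges for small $\eta$. Letting $s\to0$ gives a contradiction, so $\varrho<1$.

(d)$\Rightarrow$(a), and the value of $\gamma_*$. Let $0<\gamma<\gamma_\lin$ and choose $T$ with $\|U_T\|<e^{-\gamma T}$. By \eqref{lin1}, $S_T$ is $e^{-\gamma T}$-Lipschitz on a small open $W_1$-ball $\mathcal O$ centered at $\pi$. In particular $S_T\mathcal O\subset\mathcal O$. The open sets $S_{nT}^{-1}\mathcal O$ increase with $n$ and cover $\PP$. By Lemma~\ref{lem:down}, $S_1\PP$ is relatively compact for $W_1$, so $S_{1+nT}\PP\subset\mathcal O$ for some $n$. With \eqref{sync}, this yields $\Lambda_\MV(t)\le Ce^{-\gamma t}$. Thus $\gamma_\MV\ge\gamma_\lin$. Conversely, apply \eqref{lin1} to $(1-s)\pi+s\delta_x$ and $(1-s)\pi+s\delta_y$, and let $s\to0$. This gives $\|U_T\|\le\Lambda_\MV(T)$ for all $T$. Hence $\gamma_\MV=\gamma_\lin$.

In particular (c) holds, so $S_t\mu\to\pi$ uniformly in $\mu$. Let $\gamma<\gamma_\fr$ and choose $T$ with $\|Q_T\|<e^{-\gamma T}$. By \eqref{lin2}, there is $t_0$ such that $\|p_T^{S_t\mu}\|\le e^{-\gamma T}$ for all $t\ge t_0$ and $\mu\in\PP$. Composing these kernels gives $\Lambda_\tg(t)\le Ce^{-\gamma t}$. Since also $\Lambda_\tg(t)\ge\|Q_t\|$, we have $\gamma_\tg=\gamma_\fr$.

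Therefore $\gamma_*=\min\{\gamma_\lin,\gamma_\fr\}$, which is positive by Lemma~\ref{lem:compact}. Theorem~\ref{thm:rate} gives \eqref{contraction} for $N\ge N_0$. Lemma~\ref{lem:compact} covers the finitely many remaining values of $N$, after a change of $A$ and $\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:conc}]
Every invariant law of \eqref{IPS} has a second moment, by Lemma~\ref{lem:down}. Existence and uniqueness of $\pi^N$ thus follow from (a) and Banach's fixed point theorem.

Let $\Xi$ consist of $N$ independent stationary solutions of \eqref{MV}. Its defect is $e^j_t=G\cv\pi(\Xi^j_t)-g_j(\Xi_t)$. Conditioning on $\Xi^j_t$ gives $\E|e^j_t|\le CN^{-1/2}$. By Lemma~\ref{lem:perturb}, $\Wb(\pi^{\otimes N},\pi^{\otimes N}P_T)\le CN^{-1/2}$ uniformly in $T$. Let $T\to\infty$.

For the last assertion, write
\[
F(X_T)-P_TF(x)=\sqrt2\sum_j\int_0^T\langle\nabla_jP_{T-t}F(X_t),dB^j_t\rangle .
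\]
By (a), the bracket of this martingale is at most $NA^2/\gamma$. Its Laplace transform at $\lambda$ is therefore at most $\exp(\lambda^2NA^2/(2\gamma))$. By Fatou's lemma the same bound holds for $F-\pi^N(F)$ under $\pi^N$, and Chernoff's inequality concludes.
\end{proof}

\subsection{Proof of the main result for the tamed Euler scheme}
For $t\in[k\theta,(k+1)\theta)$, the process $\wX$ has defect
\[
e^j_t=b_\alpha(\wX^j_{k\theta})-b(\wX^j_t)+g_j(\wX_{k\theta})-g_j(\wX_t).
\]
The next lemma is essentially contained in \cite{CLLL26}. We give the proof in the appendix, to show that it needs no restriction on $L$.

\begin{lem}\label{lem:scheme}
There are $\theta_0,C>0$ such that, for $N\ge2$, $0<\theta<\theta_0$ and $\max_j\E|\wX_0^j|^q\le m$,
\[
\sup_{t\ge0}\max_j\E|e^j_t|\le C\theta^{\min\{\alpha,\beta/2\}}.
\]
Moreover, the chain $(\wX_{k\theta})_{k\ge0}$ has a unique invariant law, and converges to it in total variation from every starting point.
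\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:num}]
Lemmas~\ref{lem:perturb} and~\ref{lem:scheme} give
\[
\Wb\big(\LL(\wX_T),\LL(\wX_0)P_T\big)\le C\theta^{\min\{\alpha,\beta/2\}},
\]
uniformly in $T$ and $N$. Together with \eqref{contraction}, this proves (i). Now take $\wX_0=0$ and $T=k\theta\to\infty$. Lower semicontinuity of $\Wb$ gives the first bound in (ii).

For two exchangeable laws, the $W_1$ distance between the one-particle marginals is at most their $\Wb$ distance. The law $\pi^N_\theta$ is exchangeable by uniqueness, and $\Wb(\mu_0^{\otimes N},\pi^{\otimes N})\le W_1(\mu_0,\pi)$. The second bound in (ii) and the bound (iii) therefore follow from Corollary~\ref{cor:conc} and the triangle inequality.

For the converse, fix $T$ and a compactly supported $\mu_0$. Lemma~\ref{lem:perturb} always applies with $A=1$ and $\gamma=-\omega$. Use it for $\wX$ and for $N$ independent solutions of \eqref{MV}. This shows that $\LL(\wX^1_T)\to S_T\mu_0$ in $W_1$ as $\theta\to0$ and $N\to\infty$. So (iii) implies
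\[
W_1(S_T\mu_0,\pi)\le Ae^{-\gamma T}W_1(\mu_0,\pi).
\]
By density this extends to all $\mu_0\in\PP$. Taking $\mu_0=S_1\mu$ and using Lemma~\ref{lem:down} gives (c).
\end{proof}

\section{Appendix}

\subsection{Moment estimates for the continuous dynamics}
\begin{proof}[Proof of Lemma~\ref{lem:down}]
First take a compactly supported initial law, so that all moments are finite. Let $y(t)$ be any of the three second moments in the statement, for a fixed starting point in the case of $Q_t$. It\^o's formula, (A2), (A3) and Jensen's inequality give
\[
y'\le-2c_0y^{1+\varkappa/2}+C(1+y)\le-c_0y^{1+\varkappa/2}+C',
\]
with constants independent of $N$ and of the initial condition. Comparison with the corresponding differential equation gives $y(t)\le C(1+t^{-2/\varkappa})$. For general $\mu\in\PP$, approximate in $W_1$, and use \eqref{sync} and lower semicontinuity of the second moment.
\end{proof}

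\subsection{Moment estimates for the discretization}
\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
We follow the appendix of \cite{CLLL26}. For $\theta\le1$, (A1) gives
\begin{equation}\label{taming}
|b_\alpha(z)|\le C\theta^{-\alpha}(1+|z|),\qquad
|b(z)-b_\alpha(z)|\le C\theta^\alpha(1+|z|^{2\varkappa+1}).
\end{equation}
Let $c_1>0$ and $\theta^\alpha\le c_0/(2c_1)$. By (A3), there is $c_2=c_2(c_1)>0$ such that
\[
\langle z,b(z)\rangle\le-c_1(1+\theta^\alpha|z|^\varkappa)|z|^2+c_2.
\]
Hence $\langle z,b_\alpha(z)\rangle\le-c_1|z|^2+c_2$. Let $0\le s\le\theta$. Expanding the square and using $\alpha\le\frac12$, we find $C_1$, independent of $c_1$, such that
\begin{multline*}
\big|x^j+s(b_\alpha(x^j)+g_j(x))\big|^2\\
\le\big(1-(2c_1-C_1)s\big)|x^j|^2+C_1s\sum_ka_{jk}|x^k|^2+(2c_2+C_1)s.
\end{multline*}
Take $c_1=C_1+\frac12$, and choose $\theta_0\le1/(2c_1)$ with $\theta_0^\alpha\le c_0/(2c_1)$. The coefficients of the squares are then nonnegative and add up to $1-s$.

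For a random vector $\xi$ independent of $B$, It\^o's formula and H\"older's inequality give
\[
\|\xi+\sqrt2B_s\|_q^2\le\|\xi\|_q^2+2(d+q-2)s.
\]
By Minkowski's inequality in $L^{q/2}$, the function $y(t)=\max_j\|\wX^j_t\|_q^2$ thus satisfies $y(k\theta+s)\le(1-s)y(k\theta)+Cs$. So $y$ is bounded, uniformly in $t$, $N$ and $\theta$.

By \eqref{taming}, it follows that $\|\wX^j_t-\wX^j_{k\theta}\|_2\le C\theta^{1/2}$ on $[k\theta,(k+1)\theta]$. The condition $l+\beta>1$ implies $2l/(2-\beta)\le2\varkappa+1\le q$. So (A1), (A2), \eqref{taming} and H\"older's inequality give
\[
\E|e^j_t|\le C(\theta^\alpha+\theta^{\beta/2}+\theta^{1/2}).
\]
Finally, summing the one-step inequality over $j$ gives
\[
\E\big[|\wX_\theta|^2\,\big|\,\wX_0=x\big]\le(1-\theta)|x|^2+CN\theta.
\]
The transition density of the chain is continuous and positive, so the last assertion follows from \cite[Theorem~16.0.1]{MT93}.
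\end{proof}

\end{document}
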